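# Implicit Equations and Polynomial-Time Recovery for Linear Structural Equation Models with Hidden Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear non-Gaussian structural equation models in which hidden variables, drawn as multi-directed edges, may act nonlinearly and may confound a variable with its own parents. Under an explicit nondegeneracy condition, which holds generically, we solve two problems for these models. First, we give an implicit description of the model of every acyclic mixed graph by rank conditions. These determine the vanishing ideal up to an explicit saturation. Second, we show that one cumulant tensor determines the hidden structure and the structural equations up to an unavoidable ambiguity. For a fixed cumulant order, they can be computed in polynomial time, with bows and cycles allowed. For a class of acyclic graphs that contains all bow-free graphs and many graphs with bows, polynomially many samples give the exact graph. For ordinary mixed graphs, cumulants of order four suffice, whatever the degrees and the number of hidden variables. Cumulants of order at most three do not.

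*Keywords:* graphical models, hidden variables, higher-order cumulants, causal discovery. *MSC2020:* 62R01, 62H22.

## 1 Introduction

Causal conclusions must often be drawn from observational data in which some relevant variables were never measured. A standard framework for this task is the *linear structural equation model* of a mixed graph $G=(V,\mathcal D,\mathcal H)$,

$$X_v=\sum_{u\in \mathrm{pa}(v)}\lambda_{uv}X_u+\varepsilon_v,\qquad v\in V. \tag{1}$$

The directed edges in $\mathcal D$ record direct effects. Each *multi-directed edge* in $\mathcal H$ is a set of vertices with a hidden common cause, which makes their errors dependent. There are two basic questions. Which polynomial equations describe the model of $G$? How can $G$ be recovered from data?

For Gaussian errors, all the information is in the covariance matrix. Trek separation describes its vanishing minors [21], but hidden variables create further constraints, such as nested determinants [8]. The covariance matrix usually does not determine the graph.

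For non-Gaussian errors and no hidden variables, the graph is identifiable [20]. Robeva and Seby [17] defined the cumulant model of a graph with multi-directed edges and related determinants of its subtensors to multi-treks. They pointed out that an implicit description was missing, and they proposed the problem of recovering such graphs from data. Implicit descriptions have since been found in the absence of hidden variables, first for polytrees [1] and then for all directed acyclic graphs [10].

With hidden variables, the algorithms of [23, 15] search over candidate parent sets. They require a *bow-free* graph, in which no variable is confounded with one of its parents. The methods that allow bows assume that the hidden variables act linearly. They rely on overcomplete independent component analysis [11, 18, 5], or on cumulants whose order grows with the number of confounders [19, 4]. Tramontano, Drton and Etesami [22] allow both bows and nonlinear confounding. They decide which coefficients are identifiable from the full distribution when the graph is known.

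In this paper we address both questions for the model of [17], with arbitrary multi-directed edges. Let $r$ bound the size of the minimal vertex sets that have no hidden common cause. For an ordinary mixed graph, $r=2$. We assume that certain matrices of error cumulants, of order at most $2r$, are invertible. We prove the following.

- **Equations.** For every acyclic $G$, the model is cut out by minors of cumulant matrices and one further rank condition per vertex (Theorem 7). This gives its dimension and, up to saturation, its vanishing ideal (Theorem 11).
- **Recovery.** For every $G$, acyclic or not, the cumulant tensor of order $2r$ determines all least confounded representations of the data. A description of them can be computed with $p^{O(r)}$ operations and one eigendecomposition, where $p=|V|$ (Theorem 15).
- **The exact graph.** For a class of acyclic graphs much larger than the bow-free class, the graph and its coefficients are recovered by solving linear systems, from polynomially many samples (Theorems 16 and 17).

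The invertibility assumption can fail when a hidden variable acts linearly on three or more children. Theorem 18 shows how to find and remove such variables first. Throughout, the effects of distinct hidden variables add up, so our model is smaller than those of [22, 23].

The main observation is that the kernel of a cumulant flattening is a graded piece of a Stanley–Reisner ideal, written in the unknown residuals. The tools we apply to it have a history. Kernels of flattenings are the subject of apolarity [12], and the fourth-order flattening is used for source separation in [6]. Stanley–Reisner rings determine their complexes [3]. Finding a hidden basis from a stabilizer Lie algebra is a method of Kayal [13]. For $r=2$, the stabilizer that we need was determined by Draisma, Kuhnt and Zwiernik [7], and the resulting ambiguity also appears in representation learning [25]. Other zero patterns of cumulants are studied in [16, 9]. For saturation arguments like ours, see [2].

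Section 2 sets up the model. Section 3 gives its equations, and Section 4 gives the algorithms. Section 5 adds linear hidden variables, and Section 6 lists open questions. The sample bound is proved in Appendix A.

## 2 Background

### 2.1 Mixed graphs and structural equations

Let $V=\{1,\dots,p\}$, and assume that $G$ has no self-loops. A subset of $V$ is a *face* if it has at most one element or is contained in a multi-directed edge. The faces form a simplicial complex $\Delta$, and the model depends on $\mathcal H$ only through $\Delta$. A *bow* is a directed edge whose endpoints form a face.

Throughout, $r\ge2$ is an integer such that every minimal non-face has at most $r$ elements. If all multi-directed edges have at most $s$ elements, then $r=s+1$ works. An ordinary mixed graph corresponds to $r=2$: its faces are the cliques of bidirected edges, which may be arbitrarily large.

Let $\Lambda=(\lambda_{uv})$ lie in the space $\mathbb R^{\mathcal D}$ of matrices supported on $\mathcal D$, with $I-\Lambda$ invertible. Then (1) reads $X=(I-\Lambda)^{-T}\varepsilon$. The errors have the form

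$$\varepsilon=\sum_{F\in\Delta}\eta_F, \tag{2}$$

where the $\eta_F$ are independent random vectors and $\eta_F$ vanishes outside the coordinates in $F$. For instance, $\eta_F$ may be any vector-valued function of a hidden variable. Cumulants add over independent summands, so $\mathrm{cum}(\varepsilon_{i_1},\dots,\varepsilon_{i_d})=0$ unless $\{i_1,\dots,i_d\}$ is a face.

### 2.2 Cumulants and their flattenings

Let $R=\mathbb R[x_1,\dots,x_p]$, and let $R_d$ be its part of degree $d$. We encode the cumulant tensors $\mathcal C^{(d)}$ of $X$ as the linear functional

$$c(x_{i_1}\cdots x_{i_d})=\mathcal C^{(d)}_{i_1,\dots,i_d}.$$

Define the *residuals*

$$e_v=x_v-\sum_{u\in\mathrm{pa}(v)}\lambda_{uv}x_u .$$

They form a basis of $R_1$. By multilinearity, $c(e_{i_1}\cdots e_{i_d})=\mathrm{cum}(\varepsilon_{i_1},\dots,\varepsilon_{i_d})$.

For $N\subseteq V$ put $x_N=\prod_{v\in N}x_v$ and $e_N=\prod_{v\in N}e_v$. For a monomial $\mu$, we obtain $\mu(e)$ by substituting $e_v$ for $x_v$. Let $\mathcal F_d$ be the set of monomials of degree $d$ whose support is a face, and let $\mathcal N_d$ be the set of the remaining ones. Finally, let $\mathcal I=\mathcal I(e,\Delta)$ be the ideal generated by the $e_N$, where $N$ runs over the non-faces. Then $\mathcal I_d$ has the basis $\{\mu(e):\mu\in\mathcal N_d\}$.

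**Definition 1.** A matrix $\Lambda\in\mathbb R^{\mathcal D}$ *represents* $c=(\mathcal C^{(2)},\dots,\mathcal C^{(k)})$ if $c(\mathcal I_d)=0$ for $2\le d\le k$. The model $\mathcal M^{(\le k)}(G)$ is the set of all $c$ that are represented by some $\Lambda$.

This is the model of [17], with the same $\Lambda$ in all orders and without the positivity condition on $\mathcal C^{(2)}$. It is parametrized by $\Lambda$ and the error cumulants $c(m(e))$, for $m\in\mathcal F_d$ and $2\le d\le k$.

The *flattening* of $\mathcal C^{(2d)}$ is the bilinear form $(f,g)\mapsto c(fg)$ on $R_d$. On the model, its kernel contains $\mathcal I_d$.

**Definition 2.** The errors are *nondegenerate in degree $d$* if this kernel equals $\mathcal I_d$. Equivalently, the matrix of error cumulants
$$\Omega_d=\big(c(m(e)\,m'(e))\big)_{m,m'\in\mathcal F_d}$$
is invertible.

Without hidden variables, nondegeneracy in degree 2 says that every error has a nonzero fourth cumulant.

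**Lemma 3.** *The polynomial $\det\Omega_d$ in the error cumulants is not zero. For every $k$, the cumulants up to order $k$ of errors of the form (2) fill a set with nonempty interior in the space of error cumulants.*

*Proof.* Choose finitely many vectors $z_i$, each supported on a face, such that no nonzero form in $\mathrm{span}\,\mathcal F_d$ vanishes at all of them. Let $\varepsilon=\sum_i(\nu_i-1)z_i$, with independent Poisson variables $\nu_i$ of mean 1. The entries of $\Omega_d$ are then $\sum_i m(z_i)m'(z_i)$, so $\Omega_d$ is positive definite.

The moment vectors of distributions on $\mathbb R^F$ form a convex set that lies in no affine hyperplane, so this set has nonempty interior. The same holds for cumulants, which are obtained from moments by a polynomial automorphism. Summing over $F$ is a surjective linear map onto the space of error cumulants. ∎

## 3 Equations for acyclic mixed graphs

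In this section $G$ is acyclic and $k\ge2r$. We number the vertices so that $u\to v$ implies $u<v$. We order monomials lexicographically, comparing the exponent of $x_p$ first, then that of $x_{p-1}$, and so on. The leading monomial of $\mu(e)$ is then $\mu$.

### 3.1 Regression on face monomials

For arbitrary symmetric tensors $c=(\mathcal C^{(2)},\dots,\mathcal C^{(k)})$, put

$$\delta_d=\det\big(c(mm')\big)_{m,m'\in\mathcal F_d},\qquad \delta=\delta_2\cdots\delta_r .$$

Suppose that $\delta_d\neq0$. For each $\mu\in\mathcal N_d$ there is a unique polynomial

$$g_\mu\in\mu+\mathrm{span}\,\mathcal F_d\quad\text{with}\quad c(g_\mu m)=0\ \text{ for all } m\in\mathcal F_d .$$

By Cramer's rule, its coefficients are minors of the flattening divided by $\delta_d$.

**Lemma 4.** *Let $\Lambda$ represent $c$, and let $2d\le k$. The leading monomials of the nonzero elements of $\mathcal I_d$ are exactly the elements of $\mathcal N_d$. The errors are nondegenerate in degree $d$ if and only if $\delta_d\ne0$. In that case, $g_\mu$ lies in $\mathcal I_d$ and has leading monomial $\mu$.*

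*Proof.* The first claim holds because the basis elements $\mu(e)$ of $\mathcal I_d$ have the distinct leading monomials $\mu$. Hence $\mathcal F_d$ is a basis of $R_d/\mathcal I_d$, and $\delta_d$ is a Gram determinant of the form induced on this quotient. This proves the second claim.

Gaussian elimination gives an element of $\mathcal I_d$ with leading monomial $\mu$ whose other monomials lie in $\mathcal F_d$. It is in the kernel of the flattening, so it equals $g_\mu$. ∎

This already gives a test for a hidden common cause which is valid in the presence of arbitrary direct effects.

**Corollary 5.** *Let the errors be nondegenerate in degree $d\ge2$. A set $N$ of $d$ vertices lies in a multi-directed edge if and only if row $x_N$ of the flattening of $\mathcal C^{(2d)}$ is not in the span of the rows indexed by smaller monomials.*

### 3.2 Main result

The conditions $c(e_Nm)=0$ that define the model couple the unknown coefficients of all vertices in $N$. We now replace them by a separate linear system for each vertex. Assume that $\delta(c)\neq0$.

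For $\tau\subseteq V$, let $R^\tau$ be the polynomial ring in the variables $x_u$ with $u<\min\tau$, where $\min\emptyset=p+1$. View $f\in R$ as a polynomial in the remaining variables with coefficients in $R^\tau$. Write $f|_\tau\in R^\tau$ for the coefficient of the monomial $x_\tau$. For $2\le d\le r$, set

$$L_{\tau,d}=\mathrm{span}\{\,g_{mx_\tau}|_\tau:\ m\text{ a monomial in }R^\tau,\ mx_\tau\in\mathcal N_d\,\}.$$

The polynomial $g_{mx_\tau}|_\tau$ equals $m$ plus a combination of monomials $m'$ with $m'x_\tau\in\mathcal F_d$. These polynomials therefore form a basis of $L_{\tau,d}$. Moreover, a form $f=\sum_m f_m m\in R^\tau$ of degree $d-|\tau|$ lies in $L_{\tau,d}$ if and only if

$$\mathrm{red}_\tau(f):=f-\sum_{m:\ mx_\tau\in\mathcal N_d}f_m\;g_{mx_\tau}|_\tau$$

is zero.

**Definition 6.** The matrix $M_v$ has one row for each $u\in\mathrm{pa}(v)\cup\{v\}$. It has one block of columns for each monomial $\mu=m\,x_v\,x_\tau\in\mathcal N_d$, where $2\le d\le r$, $\tau\subseteq\{v+1,\dots,p\}$, and $m$ is a monomial in $x_1,\dots,x_{v-1}$. In this block, row $u$ lists the coefficients of
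$$\mathrm{red}_\tau\big(x_u\cdot g_\mu|_{\tau\cup\{v\}}\big).$$

The matrix $M_v$ depends only on $G$ and $c$. The entries of $\delta^2M_v$ are polynomials in minors of the flattenings. By construction, a vector $(a_u)$ is in the left kernel of $M_v$ if and only if $\ell=\sum_u a_ux_u$ satisfies

$$\ell\cdot L_{\tau\cup\{v\},d}\subseteq L_{\tau,d}\qquad\text{for all }\tau\subseteq\{v+1,\dots,p\}\text{ and }2\le d\le r. \tag{3}$$

**Theorem 7.** *Let $G$ be any acyclic mixed graph, let $k\ge2r$, and let $\delta(c)\ne0$. A matrix $\Lambda\in\mathbb R^{\mathcal D}$ represents $c$ if and only if:*

*(a) $c(g_\mu m)=0$ for all $2\le d\le r$, all $\mu\in\mathcal N_d$, and all monomials $m$ of degree at most $k-d$;*

*(b) for every $v$, row $v$ of $M_v$ equals $\sum_{u\in\mathrm{pa}(v)}\lambda_{uv}\cdot(\text{row }u)$.*

*In particular, $c\in\mathcal M^{(\le k)}(G)$ if and only if (a) holds and, for every $v$, row $v$ of $M_v$ is in the span of the rows of the parents of $v$.*

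The conditions in (a) are ordinary minors. Up to sign, $\delta_d\,c(g_\mu m)$ is the determinant of the matrix $(c(m'm''))$ with rows $\mathcal F_d$ and $\mu$, and with columns $\mathcal F_d$ and $m$.

The proof rests on the following description of the spaces $L_{\tau,d}$.

**Lemma 8.** *If $\Lambda$ represents $c$ and $\delta(c)\neq0$, then*
$$L_{\tau,d}=\{a\in R^\tau\text{ homogeneous of degree }d-|\tau|:\ a\,e_\tau\in\mathcal I\}.$$

*Proof.* The ring $R^\tau$ is also generated by the $e_u$ with $u<\min\tau$. So the right-hand side has the basis $m(e)$, where $m\in R^\tau$ runs over the monomials with $mx_\tau\in\mathcal N_d$. The two sides thus have the same dimension, and it suffices to prove the inclusion from left to right.

Let $\mu=mx_\tau\in\mathcal N_d$. By Lemma 4, $g_\mu$ is a combination of products $\nu(e)$ with $\nu\in\mathcal N_d$ and $\nu\le\mu$. Write $\nu=\nu'\nu''$, where $\nu'\in R^\tau$ and $\nu''$ involves only the remaining variables. Then $\nu''\le x_\tau$.

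As a polynomial over $R^\tau$, the product $\nu(e)$ has leading term $\nu'(e)\,\nu''$. Hence $\nu(e)|_\tau=0$ if $\nu''<x_\tau$, and $\nu(e)|_\tau=\nu'(e)$ if $\nu''=x_\tau$. In the second case, $\nu'(e)e_\tau=\nu(e)\in\mathcal I$. Therefore $(g_\mu|_\tau)\,e_\tau\in\mathcal I$. ∎

*Proof of Theorem 7.* Condition (b) says that $\ell=e_v$ satisfies (3) for every $v$.

Suppose that $\Lambda$ represents $c$. Then $g_\mu\in\mathcal I$ by Lemma 4, which gives (a). Let $\tau\subseteq\{v+1,\dots,p\}$ and $a\in L_{\tau\cup\{v\},d}$. Then $e_va\in R^\tau$, and $(e_va)e_\tau=a\,e_{\tau\cup\{v\}}\in\mathcal I$ by Lemma 8. The same lemma now gives $e_va\in L_{\tau,d}$. This is (b).

Conversely, assume (a) and (b). Let $N=\{v_1<\dots<v_d\}$ be a minimal non-face, so that $2\le d\le r$. Put $\tau_i=\{v_{i+1},\dots,v_d\}$. We have $1=g_{x_N}|_N\in L_{\tau_0,d}$. By (3),
$$e_{v_i}L_{\tau_{i-1},d}\subseteq L_{\tau_i,d}\qquad (i=1,\dots,d).$$
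It follows that
$$e_N\in L_{\emptyset,d}=\mathrm{span}\{g_\mu:\mu\in\mathcal N_d\}.$$
By (a), $c(e_Nm)=0$ for every monomial $m$ of degree at most $k-d$. The $e_N$ generate $\mathcal I$, so $\Lambda$ represents $c$. ∎

### 3.3 Dimension, identifiability and the vanishing ideal

The ranks of the matrices $M_v$ can be read off from the graph.

**Definition 9.** Write $w\preceq v$ if $F\cup\{v\}$ is a face for every face $F$ containing $w$. This relation is reflexive and transitive. Put
$$U_v=\mathrm{span}\{e_w:w\preceq v\},\qquad T_v=\{w:w\not\preceq v\}.$$
Let $\rho_v$ be the largest number of vertex-disjoint directed paths from $T_v$ to $\mathrm{pa}(v)$. Paths of length zero are allowed.

In words, $w\preceq v$ means that every maximal face containing $w$ also contains $v$.

**Lemma 10.** *(i) If $w\preceq v$ and $S\cup\{v\}$ is a non-face, then $S\cup\{w\}$ is a non-face.*

*(ii) If $w\not\preceq v$, then there is a minimal non-face $N\ni v$ such that $(N\setminus\{v\})\cup\{w\}$ is a face.*

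*Proof.* In (i), if $S\cup\{w\}$ were a face, then so would be $S\cup\{w,v\}$. For (ii), take a face $F\ni w$ such that $F\cup\{v\}$ is a non-face, and let $N$ be a minimal non-face inside $F\cup\{v\}$. ∎

**Theorem 11.** *Let $G$ be any acyclic mixed graph, and let $k\ge2r$.*

*(a) On the model, wherever $\delta\ne0$, the rank of $M_v$ is at most $\rho_v$. Generically, the rows of the parents of $v$ have rank exactly $\rho_v$.*

*(b) The model has dimension $\sum_v\rho_v+\sum_{d=2}^k|\mathcal F_d|$. The matrix $\Lambda$ is generically identifiable from $c$ if and only if $\rho_v=|\mathrm{pa}(v)|$ for all $v$.*

*(c) Let $\mathfrak a$ be the ideal generated by the minors from Theorem 7(a) and by the $(\rho_v+1)$-minors of $\delta^2M_v$, for $v\in V$. For each $v$, choose a $\rho_v$-minor $\pi_v$ of the parent rows of $\delta^2M_v$ that does not vanish identically on the model ($\pi_v=1$ if $\rho_v=0$). The vanishing ideal of $\mathcal M^{(\le k)}(G)$ is*
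$$\mathfrak a:(\delta\,\pi_1\cdots\pi_p)^\infty .$$

*Proof.* (a) Let $\ell$ be a combination of $x_v$ and the $x_u$ with $u\in\mathrm{pa}(v)$. By Lemma 8, condition (3) says that $\ell\,m(e)\,e_\tau\in\mathcal I$ for all the monomials $m\,x_vx_\tau$ in Definition 6. By Lemma 10(i), this holds if $\ell\in U_v$.

Conversely, (3) implies that $\ell\,e_{N\setminus\{v\}}\in\mathcal I$ for every minimal non-face $N\ni v$. By Lemma 10(ii), the coefficient of $e_w$ in $\ell$ then vanishes for all $w\in T_v$. So (3) is equivalent to $\ell\in U_v$.

Let $B=(I-\Lambda)^{-1}$, so that $x_u=\sum_wB_{wu}e_w$. We have shown that the rows of $M_v$ satisfy the same linear relations as the columns of $B_{T_v,\,\mathrm{pa}(v)\cup\{v\}}$. By the Lindström–Gessel–Viennot lemma [14], the rank of a submatrix $B_{S,S'}$ is at most the largest number of vertex-disjoint directed paths from $S$ to $S'$, with equality for generic $\Lambda$. Since row $v$ of $M_v$ is in the span of the parent rows, (a) follows.

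(b) By Lemmas 3 and 4, we have $\delta\neq0$ for generic parameters. The error cumulants are determined by $c$ and $\Lambda$. By Theorem 7 and part (a), a generic fiber of the parametrization is therefore an affine space of dimension $\sum_v(|\mathrm{pa}(v)|-\rho_v)$. Both claims follow.

(c) The vanishing ideal $\mathfrak p$ is prime, because the model is the image of a polynomial map from an affine space. It contains $\mathfrak a$ by Theorem 7 and part (a), and it does not contain $h=\delta\pi_1\cdots\pi_p$. Hence $\mathfrak a:h^\infty\subseteq\mathfrak p$.

For the other inclusion, let $\mathcal A$ be the localization of $\mathbb R[c]/\mathfrak a$ at $h$. Over $\mathcal A$, the matrix $M_v$ has an invertible $\rho_v$-minor in its parent rows, and all larger minors vanish. So row $v$ is a combination of the parent rows, with coefficients $\lambda_{uv}\in\mathcal A$.

The converse part of the proof of Theorem 7 is valid over any commutative ring in which $\delta$ is invertible. Thus the $\mathcal A$-valued point $c$ is the image of an $\mathcal A$-valued point under the parametrization. Every element of $\mathfrak p$ vanishes identically after substituting the parametrization, so it is zero in $\mathcal A$. This means that it lies in $\mathfrak a:h^\infty$. ∎

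For $r=2$, the criterion in (b) is the one obtained in [22] from the full distribution. In our model it is already attained by cumulants of order at most four.

**Example 12.** Let $p=4$, with all six edges $u\to v$ for $u<v$, and with bidirected edges $\{1,2\},\{2,3\},\{3,4\},\{1,4\}$. There are four bows, and the 10 entries of the covariance matrix depend on 14 parameters. The minimal non-faces are $\{1,3\}$ and $\{2,4\}$. Write

$$g_{x_1x_3}=x_1x_3-\sum\alpha_{ij}x_ix_j,\qquad g_{x_2x_4}=x_2x_4-\sum\beta_{ij}x_ix_j .$$

The $\alpha_{ij}$ and $\beta_{ij}$ are ratios of $8\times8$ minors of the flattening of $\mathcal C^{(4)}$. On the model, $g_{x_1x_3}=e_1e_3$ and $g_{x_2x_4}=e_2e_4-\lambda_{12}\lambda_{34}e_1e_3$. Comparing coefficients identifies all six effects:

$$\lambda_{13}=\alpha_{11},\quad\lambda_{23}=\alpha_{12},\quad\lambda_{12}=\beta_{14},\quad\lambda_{24}=\beta_{22},\quad\lambda_{34}=\beta_{23},$$
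$$\lambda_{14}=\beta_{12}+\beta_{14}(\beta_{22}+\beta_{23}\alpha_{12}).$$

The remaining coefficients vanish, except for $\beta_{11}$. It satisfies the nested constraint $\beta_{11}+\beta_{14}(\lambda_{14}+\beta_{23}\alpha_{11})=0$.

**Remark 13.** For $r=2$, order four cannot be lowered. Let $p\ge5$, and let $\{p-1,p\}$ be the only minimal non-face. Draw all edges $u\to v$ with $u<v$ and $v\in\{p-1,p\}$. Then $\Lambda$ has $2p-3$ free entries, while only $p+1$ error cumulants of orders two and three are forced to vanish. Since $2p-3>p+1$, the generic fibers are infinite for $k=3$. For $k=4$, Theorem 11 identifies $\Lambda$, because $T_v=V\setminus\{v\}$ for $v=p-1$ and $v=p$.

## 4 Recovering the graph

Now $G$ is unknown and may have cycles. The input is the single tensor $\mathcal C^{(2r)}$, and we assume that the errors are nondegenerate in degree $r$. The kernel of the flattening then gives us $\mathcal I_r$. Adding an independent Gaussian vector to $X$ does not change the input, so Gaussian measurement error is allowed.

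### 4.1 All least confounded representations

A *representation* of $\mathcal C^{(2r)}$ is a pair $(e',\Delta')$ such that $c$ vanishes on $\mathcal I(e',\Delta')_{2r}$. Here $e'$ is a basis of $R_1$, and $\Delta'$ is a complex on $V$ whose minimal non-faces have between 2 and $r$ elements. Any basis can be renumbered and rescaled so that $x_v$ has coefficient 1 in $e'_v$. Thus a representation is a system (1), possibly with cycles, that fits the tensor.

In any representation, the number of face monomials of degree $r$ is at least the rank of the flattening. Equality holds exactly when the representation is nondegenerate. So the nondegenerate representations are the *least confounded* ones.

For a linear map $A:R_1\to R_1$, let $D_A$ be the derivation of $R$ that extends $A$. Define

$$\mathfrak g=\{A:\ D_A\,\mathcal I_r\subseteq\mathcal I_r\}.$$

We can compute $\mathfrak g$ from the input by solving a linear system.

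**Lemma 14.** *We have $\mathfrak g=\{A: Ae_v\in U_v\text{ for all }v\}$. In particular, $\mathfrak g$ is closed under composition. If $A\in\mathfrak g$ is invertible, then $\mathcal I(Ae,\Delta)=\mathcal I(e,\Delta)$.*

*Proof.* Write $Ae_v=\sum_wa_{wv}e_w$. If $\mu=\prod_v x_v^{\alpha_v}$, then

$$D_A\,\mu(e)=\sum_{v,w}\alpha_v\,a_{wv}\,\mu(e)\,e_w/e_v .$$

If $a_{wv}=0$ whenever $w\not\preceq v$, then $A\in\mathfrak g$ by Lemma 10(i).

Now let $w\not\preceq v$, and take $N$ from Lemma 10(ii). Choose $u\in N\setminus\{v\}$ and put $\mu=x_Nx_u^{r-|N|}\in\mathcal N_r$. Then $\mu x_w/x_v\in\mathcal F_r$, and the coefficient of $\mu(e)e_w/e_v$ in $D_A\mu(e)$ is $a_{wv}$. So $A\in\mathfrak g$ forces $a_{wv}=0$. Closure under composition follows from the transitivity of $\preceq$.

Finally, let $N$ be a non-face. The product $\prod_{v\in N}Ae_v$ is a combination of products $\prod_{v\in N}e_{w_v}$ with $w_v\preceq v$. These lie in $\mathcal I$ by repeated use of Lemma 10(i). Hence $\mathcal I(Ae,\Delta)\subseteq\mathcal I$, and the dimensions agree in every degree. ∎

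**Theorem 15.** *Let $G$ be any mixed graph, and let the errors be nondegenerate in degree $r$.*

*(a) Up to renumbering, the nondegenerate representations of $\mathcal C^{(2r)}$ are exactly the pairs $(Ae,\Delta)$ with $A\in\mathfrak g$ invertible.*

*(b) With probability one, the following algorithm returns $\mathfrak g$ and one of these representations. It uses $p^{O(r)}$ arithmetic operations and one eigendecomposition of a $p\times p$ matrix.*

1. *Compute $\mathcal I_r$ and $\mathfrak g$.*
2. *Draw a Gaussian random $A\in\mathfrak g$. Form a basis $e'$ by taking an eigenvector for each real eigenvalue, and a basis of the real invariant plane for each pair of conjugate eigenvalues.*
3. *For each $N$ with $2\le|N|\le r$, pick $u\in N$. Declare $N$ a non-face if $e'_N(e'_u)^{r-|N|}\in\mathcal I_r$.*

*Proof.* We first prove a claim. Suppose that $A\in\mathfrak g$ has $p$ distinct eigenvalues, and let $e'$ be formed as in Step 2. Then, after renumbering, $e'=\Gamma e$ for an invertible $\Gamma\in\mathfrak g$.

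Partition $V$ into the classes of the equivalence relation $w\preceq v\preceq w$. Order the classes compatibly with $\preceq$. In the basis $e$, all elements of $\mathfrak g$ are block triangular, and $\mathfrak g$ contains all block diagonal matrices.

For a class $Y$, let $P_Y$ be the spectral projection of $A$ for the eigenvalues of the diagonal block $Y$. It is a real polynomial in $A$, so it lies in $\mathfrak g$. Its diagonal block at $Y$ is the identity, and its other diagonal blocks are zero. Let $Q_Y$ be the coordinate projection onto $\mathrm{span}\{e_v:v\in Y\}$.

The map $\Gamma_0=\sum_YP_YQ_Y\in\mathfrak g$ has identity diagonal blocks, so it is invertible. It maps $\mathrm{im}\,Q_Y$ onto $\mathrm{im}\,P_Y$. The basis $e'$ is a union of bases of the spaces $\mathrm{im}\,P_Y$. After renumbering, we therefore have $e'=\Gamma_0\Gamma_1e$ with $\Gamma_1$ block diagonal. This proves the claim.

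For (b), note that $\mathfrak g$ contains a matrix with distinct eigenvalues. So a random element has distinct eigenvalues with probability one. By the claim and Lemma 14, $\mathcal I=\mathcal I(e',\Delta)$ after renumbering. Step 3 then finds all non-faces of size at most $r$, and these determine $\Delta$.

For (a), the listed pairs are nondegenerate representations by Lemma 14. Let $(e',\Delta')$ be any nondegenerate representation. The space $\mathfrak g$ depends only on the tensor. So Lemma 14, applied to $(e',\Delta')$, shows that the map $e'_v\mapsto v\cdot e'_v$ lies in $\mathfrak g$. By the claim, $e'=\Gamma e$ after renumbering. Hence $\mathcal I(e',\Delta')_r=\mathcal I_r=\mathcal I(e',\Delta)_r$, which gives $\Delta'=\Delta$. ∎

Thus the hidden structure is determined up to renumbering. The equation of $v$ is determined up to scaling and adding equations of other vertices $w\preceq v$.

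No further information about the distribution can remove this ambiguity. Passing from $e$ to $Ae$ turns the summand $\eta_F$ of (2) into a vector supported on $\{v: w\preceq v\text{ for some }w\in F\}$. This set is again a face, so the new errors again have the form (2).

### 4.2 The exact graph

Call two vertices *comparable* if $u\preceq v$ or $v\preceq u$. Distinct comparable vertices form a face. So the next theorem covers every bow-free acyclic graph. It also covers every acyclic graph with no distinct comparable vertices, however many bows it has, such as the graph of Example 12.

**Theorem 16.** *Let $G$ be acyclic, with no directed edge between comparable vertices. Let $\lambda_{uv}\ne0$ for all edges, and let the errors be nondegenerate in degree $r$. The following deterministic algorithm recovers $\mathcal D$, $\Lambda$ and the minimal non-faces of $\Delta$ from $\mathcal C^{(2r)}$, using $p^{O(r)}$ arithmetic operations.*

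1. *Compute $\mathcal I_r$ and $\mathfrak g$.*
2. *Start with $S=V$. While $S\neq\emptyset$, find $v\in S$ such that $\mathfrak g$ contains a projection $P$ onto $\mathrm{span}\{x_u:u\in S\setminus\{v\}\}$. Set $e'_v=x_v-Px_v$, and remove $v$ from $S$.*
3. *Find $\Delta$ from $e'$ as in Theorem 15, and compute $\preceq$ using Lemma 10.*
4. *For each $v$, find the form in $\mathfrak g\,e'_v$ that has coefficient 1 at $x_v$ and coefficient 0 at $x_w$ for all other $w\preceq v$. Return it as $e_v$.*

*Proof.* The projections onto a given subspace form an affine space, so Step 2 consists of linear systems.

Suppose that $S$ contains the parents of all its elements, as it does at the start. Then the $x_u$ and the $e_u$ with $u\in S$ span the same space. We show that $v\in S$ passes the test if and only if it has no child in $S$. By induction, this property of $S$ then holds throughout.

If $v$ has no child in $S$, the coordinate projection onto $\mathrm{span}\{e_u:u\in S\setminus\{v\}\}$ passes the test.

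Conversely, let $P$ pass the test. Let $Q\in\mathfrak g$ be the coordinate projection onto $\mathrm{span}\{e_u:u\in S\}$. For $u\in S$, let $\varphi_u$ be the coefficient of $x_v$ in $e_u$. Thus $\varphi_v=1$, $\varphi_u=-\lambda_{vu}$ if $u$ is a child of $v$, and $\varphi_u=0$ otherwise.

Write $e'_v=\sum_{w\in S}a_we_w$. The coefficient of $x_v$ in $e'_v$ is 1, so

$$\sum_{w\in S}a_w\varphi_w=1. \tag{4}$$

The map $(I-P)Q\in\mathfrak g$ sends $e_u$ to $\varphi_ue'_v$ for each $u\in S$. By Lemma 14,

$$a_w\varphi_u=0\qquad\text{for all }u,w\in S\text{ with }w\not\preceq u. \tag{5}$$

Suppose that $v$ has a child in $S$. No child is comparable to $v$. Taking $u=v$ in (5) gives $a_w=0$ for every child $w\in S$. Taking $w=v$, with $u$ a child, gives $a_v=0$. This contradicts (4).

Step 2 therefore removes the vertices in a reverse causal order. When $v$ is removed, $e'_v=(I-P)e_v$ lies in $U_v$. It equals $e_v$ plus a combination of residuals of vertices that are removed later. So $e'=\Gamma e$ for an invertible $\Gamma\in\mathfrak g$, with no renumbering. By Lemma 14, Step 3 returns $\Delta$.

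Since $e'_v\in U_v$ has coefficient 1 at $e_v$, we have $\mathfrak g\,e'_v=U_v$. Let $W=\{w:w\preceq v\}$. The coefficients of the forms $(e_w)_{w\in W}$ at the variables $(x_w)_{w\in W}$ make up a principal submatrix of $I-\Lambda$. This submatrix is invertible by acyclicity, so Step 4 has a unique solution. No vertex of $W$ is a parent of $v$, so this solution is $e_v$. ∎

The algorithms can also be run with a value of $r$ that is too small for $G$. They then see the larger complex consisting of the sets all of whose subsets of size at most $r$ are faces. This changes neither nondegeneracy in degree $r$ nor the set of bows. In particular, $\mathcal C^{(4)}$ recovers $\Lambda$ for every bow-free acyclic graph with errors nondegenerate in degree 2, whatever its multi-directed edges are.

The algorithm of Theorem 16 is stable under sampling error. Let $|\Lambda|$ denote the matrix of absolute values of the entries of $\Lambda$.

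**Theorem 17.** *For each $r$ there is a constant $a$ with the following property. In the setting of Theorem 16, let $K\ge\max(p,2)$ be a known upper bound for*

- *the moments $\mathbb E|X_v|^{4r}$,*
- *the numbers $1/|\lambda_{uv}|$ for $u\to v\in\mathcal D$,*
- *the entries of $(I-|\Lambda|)^{-1}$, and*
- *the norm $\|\Omega_r^{-1}\|$.*

*Let $0<\xi<1$. Given $n\ge K^a/\xi$ independent samples, a thresholded version of the algorithm runs in polynomial time and, with probability at least $1-\xi$, returns $\mathcal D$ and $\Delta$ exactly and $\Lambda$ with error at most $K^a/\sqrt{\xi n}$.*

The proof is given in Appendix A.

## 5 Linear hidden variables

A hidden variable that acts linearly contributes only a matrix of rank one to the flattening. For example, three independent errors and one linear common cause give rank at most 4 in degree 2, while $|\mathcal F_2|=6$. We therefore keep such variables outside $\Delta$ and consider

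$$X=(I-\Lambda)^{-T}\Big(\varepsilon+\sum_{j=1}^q\gamma_jh_j\Big).$$

Here $\gamma_j\in\mathbb R^p$, and the scalar variables $h_j$ are independent of each other and of $\varepsilon$. Put $a_j=(I-\Lambda)^{-T}\gamma_j$, and let $b_v$ be column $v$ of $(I-\Lambda)^{-T}$. Call a vertex *isolated* if it lies in no face of size two.

**Theorem 18.** *Let $r\ge3$, and let $\varepsilon$ be nondegenerate in degree $r$. Suppose that each $h_j$ has a nonzero cumulant of order $2r$, and that the matrix $(\mu(\gamma_j))_{j\le q,\ \mu\in\mathcal N_{r-1}}$ has rank $q$.*

*Then $\mathcal C^{(2r)}$ determines, up to order and scale, the list consisting of the $a_j$ and of the $b_v$ with $v$ isolated. It also determines their contributions to $\mathcal C^{(2r)}$. A randomized algorithm finds them with $p^{O(r)}$ arithmetic operations and one eigenvalue computation, without knowing $q$. After these contributions are subtracted, Theorem 15 applies to the remaining tensor, on the span of the other $b_v$.*

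*Proof.* On $R_{2r}$ we have
$$c(f)=c_0(f)+\sum_jw_jf(a_j),$$
where $c_0$ is the cumulant functional of $(I-\Lambda)^{-T}\varepsilon$ and $w_j\neq0$. By the rank assumption, there are $f_j\in\mathcal I_{r-1}$ with $f_j(a_j)=1$ and $f_j(a_l)=0$ for $l\ne j$.

Consider the subspaces $\mathrm{span}\{b_v:v\in F\}$ for the maximal faces $F$, together with the lines $\mathbb Ra_j$. We call these the *components*. The existence of the $f_j$ shows that no component contains another. The one-dimensional components are the lines we want to find. The ideal of the union of the components is
$$\mathcal J=\{f\in\mathcal I:f(a_j)=0\text{ for all }j\}.$$

The kernel of the flattening is $\mathcal J_r$. Indeed, it contains $\mathcal J_r$. If $f$ is in the kernel, then pairing $f$ with $f_jR_1$ gives $f(a_j)=0$ for every $j$. Nondegeneracy of $c_0$ then gives $f\in\mathcal I_r$. We can therefore also compute $\mathcal J_{r-1}=\{f:fR_1\subseteq\mathcal J_r\}$.

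Choose random linear forms $\ell,\ell'$, and consider the multiplication maps

$$\ell'-t\ell:\ R_{r-1}/\mathcal J_{r-1}\longrightarrow R_r/\mathcal J_r,\qquad t\in\mathbb R.$$

A nonzero element $f$ of the kernel is nonzero on some component, and $\ell'-t\ell$ must vanish on that component. With probability one, this happens only if the component is a line $\mathbb Ra$ and $t=\ell'(a)/\ell(a)$. These values of $t$ are distinct for distinct lines. So $f$ vanishes on all the other components, and it is unique up to scale modulo $\mathcal J$.

Such an $f$ exists for every line. For $a_j$, take $f_j$. For an isolated vertex $v$, take $e_v^{r-1}-\sum_je_v(a_j)^{r-1}f_j$. To find the values of $t$, multiply the pencil by a random matrix to make it square, compute its eigenvalues, and test each of them.

For the polynomial $f$ belonging to $\mathbb Ra$ and for any $g\in R_2$, we have
$$c(f^2g)=w\,f(a)^2g(a),$$
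where $w$ is the cumulant of order $2r$ of the corresponding $h_j$ or $\varepsilon_v$. In the second case $w\neq0$, because $w$ is a $1\times1$ diagonal block of the block diagonal matrix $\Omega_r$. This identity gives first the line $\mathbb Ra$ and then its contribution $w\,a^{\otimes2r}$.

What remains is the cumulant tensor of $\sum b_v\varepsilon_v$, summed over the vertices that are not isolated. It is nondegenerate, because the remaining block of $\Omega_r$ is invertible. ∎

For generic loadings $\gamma_j$, the rank assumption holds exactly when the $h_j$ can be assigned distinct monomials in $\mathcal N_{r-1}$, each supported on the children of its hidden variable. This follows by expanding the $q\times q$ minors, whose terms are distinct monomials in the loadings. With cumulants of order six, for example, it is enough that each $h_j$ have its own pair of children that is not a face. A hidden variable whose children form a face can be absorbed into $\varepsilon$.

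## 6 Conclusion

The kernel of a cumulant flattening encodes the hidden structure of a linear non-Gaussian model as a monomial ideal in the residuals. In the acyclic case, its leading coefficients give one linear system per vertex, and these systems describe the model. In general, its stabilizer recovers the residuals in polynomial time, up to the ambiguity that is inherent in the model.

Several questions remain open. When directed edges join comparable vertices, Theorem 15 describes all least confounded representations, and Theorem 7 tests a proposed acyclic graph. We do not know whether an acyclic or a sparsest representation can always be selected efficiently. Our equations say nothing on the locus $\delta=0$, which contains many models with linear hidden variables. For $r\ge3$, we do not know whether order $2r$ is necessary. Finally, it would be useful to treat hidden variables whose effects do not add up.

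## A Proof of Theorem 17

All implied constants depend only on $r$. We use Euclidean norms of coefficients in the variables $x$. Call a quantity *moderate* if it is at most $K^{O(1)}$.

By Chebyshev's inequality and a union bound, with probability at least $1-\xi$ all sample moments of order at most $2r$ have error at most $\theta=K^{O(1)}/\sqrt{\xi n}$. We work on this event. By choosing $a$ large, we make $\theta$ smaller than any prescribed fixed power of $1/K$. Write $\approx$ for equality up to $K^{O(1)}\theta$. Cumulants are polynomials in moments, so $\mathcal C^{(2r)}$ is known up to $\approx$.

The bound on $(I-|\Lambda|)^{-1}$ implies that the change of basis between monomials in $x$ and monomials in $e$ is moderate in both directions. We may therefore verify bounds in either basis.

We use a standard consequence of Weyl's inequality and [24]. Suppose that a linear map and its pseudo-inverse have moderate norms, and that the map is known up to $\approx$. Then discarding the singular values below a suitable threshold $K^{-O(1)}$ gives its rank exactly. It also gives its pseudo-inverse and the orthogonal projection onto its kernel up to $\approx$.

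*Step 1.* In the basis of monomials in $e$, the flattening is $\Omega_r\oplus0$. Hence the orthogonal projection $\Pi$ onto $\mathcal I_r$ is known up to $\approx$. So is the linear map
$$\Phi(A)=(I-\Pi)D_A\Pi,$$
whose kernel is $\mathfrak g$. Let $\widehat\Phi$ be its estimate.

In the proof of Lemma 14, each entry $a_{wv}$ with $w\not\preceq v$ appeared as the coefficient of a face monomial in some $D_A\mu(e)$. Therefore

$$|a_{wv}|\le K^{O(1)}\|\Phi(A)\|\qquad\text{for } w\not\preceq v. \tag{6}$$

Thus $\Phi$ has a moderate pseudo-inverse, and $\mathfrak g$ is known up to $\approx$.

*Step 2.* Choose a constant $b$ such that all coordinate projections in the basis $e$ have norm at most $K^b$. To test $v\in S$, minimize $\|\widehat\Phi(P)\|$ over the projections $P$ onto $\mathrm{span}\{x_u:u\in S\setminus\{v\}\}$ with $\|P\|\le K^b$. This is a convex least squares problem. If $v$ has no child in $S$, the minimum is $\approx0$.

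Suppose that $v$ has a child in $S$, and let $P$ be feasible. By (6), condition (5) holds up to an error $\zeta=K^{O(1)}\|\Phi(P)\|$. Hence $|a_w|\le\zeta$ for each child $w\in S$, and $|a_v|\le K\zeta$. Equation (4) now gives $1\le K\zeta+pK\zeta$. So $\|\Phi(P)\|\ge K^{-O(1)}$, and a threshold decides the test correctly.

Let $v$ be accepted, with minimizer $\widehat P$. In the basis $e$, the projections in question are the matrices whose rows outside $S\setminus\{v\}$ vanish and whose columns in $S\setminus\{v\}$ are those of the identity. Setting the entries at positions $(w,u)$ with $w\not\preceq u$ to zero preserves this form. By (6), we obtain a projection $P\in\mathfrak g$ with $P\approx\widehat P$.

So the computed form is $\approx e'_v$, for a valid output $e'_v$ of the exact algorithm that has moderate norm. Errors do not accumulate, because each round uses only $\widehat\Phi$ and the set $S$.

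*Step 3.* If $N$ is a non-face, then $e'_N(e'_u)^{r-|N|}$ lies in $\mathcal I_r$. If $N$ is a face, this product has coefficient 1 at $e_Ne_u^{r-|N|}$, because $e'$ is unitriangular with respect to $e$. Its distance from $\mathcal I_r$ is then at least $K^{-O(1)}$. A threshold therefore gives $\Delta$ and $\preceq$ exactly.

*Step 4.* Let $W=\{w:w\preceq v\}$. Consider the map $\mathfrak g\to\mathbb R^W$ that sends $A$ to the coefficients of $Ae'_v$ at the variables $x_w$, $w\in W$. It has a moderate right inverse, for two reasons. First, for $w\in W$, the element of $\mathfrak g$ that sends $e_v$ to $e_w$ and kills the other residuals maps $e'_v$ to $e_w$. Second, the inverse of $(I-\Lambda)_{W,W}$ is bounded entrywise by $\big((I-|\Lambda|)^{-1}\big)_{W,W}$, as one sees by summing over directed paths.

Applying the pseudo-inverse of this map to the unit vector at $v$ gives an $A\in\mathfrak g$ with $Ae'_v=e_v$. Hence $e_v$ is known up to $\approx$. Discarding the coefficients smaller than $1/(2K)$ in absolute value gives $\mathcal D$ exactly, and gives $\Lambda$ with the stated error. ∎
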